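# Simultaneous cores with three moduli and simultaneous core bipartitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of $(s,t,u)$-core partitions for every coprime triple, and the number of simultaneous core bipartitions for every pair of bipartition data for which this number is finite. In each case the answer is read off from one coefficient of a circulant determinant. For almost all parameters we then find an asymptotic formula for this number, the first two terms of the average size, and the limiting distribution of the size.

*MSC:* 05A17, 05A16, 82B20.

## 1. Introduction

For coprime $s$ and $t$, three theorems describe the set of $(s,t)$-core partitions. Anderson [And] showed that it has $\frac1{s+t}\binom{s+t}s$ elements. Johnson [J] proved Armstrong's Conjecture [AHJ] on their average size, and Even-Zohar [EZ] found the limiting distribution of the size.

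Much less is known for three moduli. Triples in arithmetic progression were enumerated in [AL, YZZ, W]. Baek, Nam and Yu [BNY] expressed the count as a number of lattice points when two of the moduli are coprime, and evaluated it under divisibility hypotheses. Fayers [F] introduced simultaneous core multipartitions and asked for their number and average size. He enumerated two subfamilies in the first non-trivial case, that of bipartitions subject to two conditions.

This case of Fayers's problem contains the problem of three moduli, and we solve the enumeration problem for both (Theorem 3.1). For instance, if $\gcd(s,t,u)=1$ and $n=s+t+u$, then the number of $(s,t,u)$-cores is
$$\frac1n\Bigl|[x^sy^t]\prod_{\zeta^n=1}(1-x\zeta^{-t}-y\zeta^s)\Bigr|.$$
For almost all parameters we evaluate the count asymptotically (Theorem 4.1) and prove analogues of the theorems of Johnson and Even-Zohar (Theorem 5.1). In particular, the average size of an $(s,t,u)$-core is asymptotic to $n^2\log n/8\pi^2$ for almost all coprime triples.

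Our method is to encode cores as dimer configurations on a torus, and several ingredients come from other subjects. The encoding is a version of the correspondences between periodic tilings, quiver cuts and upper sets due to Dramburg and Gasanova [DG] and Tomonaga [T1, T2]. The absence of cancellation in the determinant goes back to Kasteleyn [Ka]; for circulants see Loehr, Warrington and Wilf [LWW] and Anwar [Anw]. We use Kenyon's isoradial weights [Ke], and our growth rate is the entropy of Cohn, Kenyon and Propp [CKP]. For fixed weights, the eta-function factor was found by Kenyon, Sun and Wilson [KSW], and Dubédat [D] proved convergence of toroidal height functions to a free field. Here the weights vary with $n$, the number of dimers of each kind is prescribed, and the size is a functional which is infinite on the free field. We therefore prove the estimates we need directly.

## 2. Definitions and basic results

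### 2.1. Standard notation

We write $e(x)=\exp(2\pi\mathrm ix)$ and $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Unmarked integrals are over $\mathbb T^2$. The notation $f\ll g$ means $f=O(g)$. Euler's constant is $\gamma$, and $\eta$ is the Dedekind eta function.

### 2.2. Partitions

The *beta-set* of a partition $\lambda$ is $\mathcal B^\lambda=\{\lambda_i-i\mid i\ge1\}$, and $\lambda$ is an $n$-core exactly when $\mathcal B^\lambda\subseteq\mathcal B^\lambda+n$. For an $n$-core $\lambda$ and $i\in\mathbb Z/n\mathbb Z$, let $\diamondsuit_i(\lambda)$ be the least element of $i$ outside $\mathcal B^\lambda$. This identifies $n$-cores with tuples of integers $\diamondsuit_i\in i$ having sum $\binom n2$ (see [F, §4.1]). For $n$-cores $\lambda,\mu$ and $c\in\mathbb Z$, clearly
$$\mathcal B^\mu\subseteq\mathcal B^\lambda+c\iff\diamondsuit_{i+c}(\mu)\le\diamondsuit_i(\lambda)+c\ \text{ for all }i.\tag{2.1}$$
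In these coordinates the size formula of [GKS] reads
$$|\lambda|=\frac1{2n}\sum_i\Bigl(\diamondsuit_i(\lambda)-\frac{n-1}2\Bigr)^2-\frac{n^2-1}{24}.\tag{2.2}$$
The conjugate partition satisfies $\diamondsuit_i(\lambda')=n-1-\diamondsuit_{-1-i}(\lambda)$.

### 2.3. Bipartitions

Give the node $(i,j)$ of a bipartition the residue $j-i$ modulo $s$ in the first component, and $j-i+a$ modulo $s$ in the second. Then $\mathcal C_{(s|0,a)}$ denotes the set of bipartitions which are determined by their multiset of residues. By [F, §2.4], for $0\le a<s$ it consists of the $(\lambda,\mu)$ with
$$\mathcal B^\lambda\subseteq\mathcal B^\mu+a\subseteq\mathcal B^\lambda+s.$$
For $s=0$ the condition is $\mathcal B^\lambda\subseteq\mathcal B^\mu+a$ if $a\ge0$, and the reverse inclusion if $a\le0$.

Given a non-zero quadruple $m=(m_1,m_2,m_3,m_4)$ of non-negative integers, let $\mathcal C(m)$ be the set of $(\lambda,\mu)$ such that
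$$\mathcal B^\mu\subseteq\mathcal B^\lambda+m_j\quad(j=1,3),\qquad\mathcal B^\lambda\subseteq\mathcal B^\mu+m_j\quad(j=2,4).$$
Throughout the paper we write
$$n=m_1+m_2+m_3+m_4,\qquad p=m_1+m_2,\qquad q=m_2+m_3,$$
and we call $m$ *primitive* if $\gcd(n,p,q)=1$. Both components of an element of $\mathcal C(m)$ are $n$-cores, and $\mathcal C(m)$ is preserved by $(\lambda,\mu)\mapsto(\mu',\lambda')$.

If $0\le a<s$, then $\mathcal C_{(s|0,a)}\cap\mathcal C_{(t|0,b)}=\mathcal C(m)$, where
$$m=\begin{cases}(s-a,\,a,\,t-b,\,b)&(0\le b<t)\\(s-a,\,a,\,s-a,\,b)&(t=0\le b)\\(s-a,\,a,\,-b,\,a)&(t=0>b).\end{cases}$$
In each case $m$ is primitive exactly when $\gcd(s,t,a-b)=1$, which is Fayers's criterion for finiteness. When $s=t=0$, a finite intersection has just one element [F, §4.1]. So primitive quadruples account for all the non-trivial finite cases.

If $m_4=0$, then (2.1) forces $\lambda=\mu$. Hence $\mathcal C(s,t,u,0)$ is a copy of the set of $(s,t,u)$-cores, and primitivity means that $\gcd(s,t,u)=1$.

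## 3. Exact enumeration

> **Notation in force from now on:** $m$ is primitive, $(d_1,d_2,d_3,d_4)=(0,p,p+q,q)$, and $L=\{(x,y)\in\mathbb Z^2\mid px+qy\equiv0\pmod n\}$.

> **Theorem 3.1.** For every primitive $m$,
> $$|\mathcal C(m)|=\frac1n\Bigl|[x_1^{m_1}x_2^{m_2}x_3^{m_3}x_4^{m_4}]\prod_{\zeta^n=1}\bigl(x_1+x_2\zeta^p+x_3\zeta^{p+q}+x_4\zeta^q\bigr)\Bigr|.$$

The product is an $n\times n$ determinant, so $|\mathcal C(m)|$ can be computed in time polynomial in $n$. It can also be expanded in the numbers $\operatorname{Cat}(i,j)=\frac1{i+j}\binom{i+j}i$ when there are three moduli.

**Corollary 3.2.** *Suppose $\gcd(s,t,u)=1$ and $n=s+t+u$. Let $\mathcal V$ be the set of non-zero pairs $(i,j)$ of non-negative integers with $ti\equiv sj\pmod n$. The number of $(s,t,u)$-cores is*
$$\Biggl|\sum_{k\ge1}\frac{(-n)^{k-1}}{k!}\sum_{\substack{v_1,\dots,v_k\in\mathcal V\\v_1+\dots+v_k=(s,t)}}\operatorname{Cat}(v_1)\cdots\operatorname{Cat}(v_k)\Biggr|.$$

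*Proof.* Taking $m=(u,s,t,0)$ in Theorem 3.1 gives the formula in the introduction. The logarithm of the product there is $-n\sum_{(i,j)\in\mathcal V}\operatorname{Cat}(i,j)x^iy^j$. Now exponentiate. ∎

**Examples.** If $s,t$ are coprime and $u$ is large, only $k=1$ contributes and we recover Anderson's theorem. For $(s,t,u)=(6,10,15)$, the relevant elements of $\mathcal V$ are $(3,5)$ and $(6,10)$, so there are $\bigl|\frac{1001}2-\frac{31}2\cdot7^2\bigr|=259$ cores.

To prove Theorem 3.1, define a *word* to be a function $w:\mathbb Z/n\mathbb Z\to\{1,2,3,4\}$ such that $i\mapsto i+d_{w(i)}$ is a permutation. Let $\operatorname{sgn}w$ be the sign of this permutation, and let $y_j$ be the indicator function of $w^{-1}(j)$. Words then correspond to non-negative integer solutions of
$$\sum_jy_j(i)=1=\sum_jy_j(i-d_j)\qquad(i\in\mathbb Z/n\mathbb Z).\tag{3.1}$$
The *type* of $w$ is the quadruple $(|w^{-1}(j)|)_j$.

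**Proposition 3.3.** *There is a bijection from $\mathcal C(m)\times\mathbb Z/n\mathbb Z$ to the set of words of type $m$.*

*Proof.* Given $(\lambda,\mu)$ and $c$, define two functions with sum zero by
$$nh(i)=\diamondsuit_{i+c}(\lambda)-\tfrac{n-1}2,\qquad nh'(i)=\diamondsuit_{i+c+m_1}(\mu)-\tfrac{n-1}2,\tag{3.2}$$
and set
$$\begin{aligned}y_1(i)&=h(i)-h'(i)+m_1/n,&y_2(i)&=h'(i)-h(i+p)+m_2/n,\\y_3(i)&=h(i+p)-h'(i+q)+m_3/n,&y_4(i)&=h'(i+q)-h(i)+m_4/n.\end{aligned}\tag{3.3}$$
These are integers, and by (2.1) their non-negativity is equivalent to the four inclusions defining $\mathcal C(m)$. They satisfy (3.1), and $\sum_iy_j(i)=m_j$. So they give a word of type $m$.

Conversely, take a word of type $m$. For $\xi^n=1$ write $Y_j(\xi)=\sum_iy_j(i)\xi^i$, and define $H,H'$ from $h,h'$ in the same way. For $\xi\ne1$ put $(Z,W)=(\xi^p,\xi^q)$, which differs from $(1,1)$ by primitivity. Then (3.1) gives two independent equations
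$$Y_1+Y_2+Y_3+Y_4=0=Y_1+ZY_2+ZWY_3+WY_4,\tag{3.4}$$
while (3.3) becomes
$$(Y_1,Y_2,Y_3,Y_4)=(H-H',\ H'-\bar ZH,\ \bar ZH-\bar WH',\ \bar WH'-H).\tag{3.5}$$
The right-hand side maps $\mathbb C^2$ injectively, hence bijectively, to the solution space of (3.4). So (3.3) has a unique solution $h,h'$ with both sums zero, and this solution is real.

Modulo $\mathbb Z$, (3.3) gives $h'(i)\equiv h(i)+m_1/n$, $h(i+p)\equiv h(i)+p/n$ and $h(i+q)\equiv h(i)+q/n$. By primitivity $h(i)\equiv h(0)+i/n$. Summing over $i$ shows that $c=nh(0)+\frac{n-1}2$ is an integer. With this value of $c$, and no other value modulo $n$, (3.2) defines $n$-cores $\lambda,\mu$. They form an element of $\mathcal C(m)$ because every $y_j\ge0$. ∎

**Lemma 3.4.** *All words of type $m$ have the same sign.*

*Proof.* Identify $\mathbb Z/n\mathbb Z$ with $\mathbb Z^2/L$ by $(x,y)\mapsto px+qy$. On the torus $\mathbb R^2/L$, draw from each $i$ with $w(i)=2,3,4$ the step $(1,0),(1,1),(0,1)$ respectively. These steps do not cross, so the cycles outside $w^{-1}(1)$ become disjoint simple closed curves. Their homology classes are non-zero vectors of $L$ with non-negative coordinates.

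Disjoint essential simple closed curves on a torus have the same primitive class up to sign. So our classes are all equal and primitive in $L$. Their sum is $(m_2+m_3,m_3+m_4)$, which therefore determines the number of cycles. ∎

*Proof of Theorem 3.1.* The product is the determinant of the operator $f(i)\mapsto\sum_jx_jf(i+d_j)$ on functions on $\mathbb Z/n\mathbb Z$. This determinant equals $\sum_w\operatorname{sgn}w\prod_ix_{w(i)}$. Apply Lemma 3.4 and Proposition 3.3. ∎

## 4. Asymptotic enumeration

Call a sequence of primitive quadruples with $n\to\infty$ *regular* if

- $m_1,m_2,m_3\gg n$, and either $m_4=0$ throughout or $m_4\gg n$ throughout;
- every non-zero vector of $L$ has length $\gg\sqrt n$.

For three moduli, the second condition says that every non-trivial integer relation between $s,t,u$ has length $\gg\sqrt n$.

Our formulae involve the inscribed polygon with vertices $\omega_j=e((m_1+\dots+m_j)/n)$, for $0\le j\le4$. Put
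$$a_j=\omega_j-\omega_{j-1},\qquad\alpha_j=\pi m_j/n,\qquad D_1=a_1+a_2,\qquad D_2=a_2+a_3.$$
Then $|a_j|=2\sin\alpha_j$, and twice the area of the polygon is $\Delta=\operatorname{Im}(\bar D_1D_2)=\sum_j\sin2\alpha_j$. The lattice
$$\Omega=\{xD_1+yD_2\mid(x,y)\in L\}$$
has covolume $n\Delta$. It is a complex multiple of $\mathbb Z+\mathbb Z\tau$ for some $\tau$ in the standard fundamental domain, and $\tau$ is bounded along a regular sequence. Define
$$\sigma=-\frac1\pi\sum_j\int_0^{\alpha_j}\log(2\sin x)\,dx,\qquad\Xi=\operatorname{Im}\tau\,|\eta(\tau)|^4.$$
When $m_4>0$, also put $T=\sum_j\cot\alpha_j$, which is positive.

> **Theorem 4.1.** Along any regular sequence,
> $$|\mathcal C(m)|\sim\frac{e^{n\sigma}}{n\sqrt{2\Xi}}\times\begin{cases}1&(m_4=0)\\\sqrt{T/2n}&(m_4>0).\end{cases}$$

**Example.** For $(6,10,15)$-cores the right-hand side is about $258$, against the exact value $259$.

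The next lemma shows that regularity is the typical situation.

**Lemma 4.2.** *Among primitive quadruples with $n\le N$, the proportion for which some $m_j<\delta n$, or $L$ has a non-zero vector shorter than $\delta\sqrt n$, is $O(\delta)+o(1)$ as $N\to\infty$. The same holds among those with $m_4=0$, taking $j\le3$.*

*Proof.* Primitive quadruples have positive density in both settings, and the claim about $m_j$ is clear. A vector $(x,y)$ lies in $L$ for $n\gcd(x,y,n)$ pairs $(p,q)$ modulo $n$. So the number of bad pairs is $\ll n\sum_{g\mid n}g\cdot\delta^2n/g^2$, and the sum of this over $n\le N$ is $O(\delta^2N^3)$. Each $(n,p,q)$ arises from $O(N)$ quadruples, and from $O(1)$ with $m_4=0$. ∎

> **Notation in force for Sections 4 and 5:** $m$ runs through a regular sequence, on which implied constants may depend, and $\epsilon=n^{-1/2}$.

### 4.1. A function on the torus

Let $\Gamma\subset\mathbb T^2$ be the cyclic group generated by $(p,q)/n$, and let $\Lambda\subset\mathbb R^2$ be its preimage, the dual lattice of $L$. The map $(k_1,k_2)\mapsto n(-k_2,k_1)$ takes $\Lambda$ onto $L$. So $\Lambda$ has minimum distance $\gg\epsilon$ and a fundamental parallelogram of diameter $O(\epsilon)$, whose translates we call *cells*. The linear map
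$$\ell(k)=D_2k_1-D_1k_2$$
has Jacobian $\Delta$ and satisfies $n\ell(\Lambda)=\Omega$.

For $k\in\mathbb T^2$ put
$$(z_1,z_2,z_3,z_4)=(1,e(k_1),e(k_1+k_2),e(k_2)),\qquad P=\sum_ja_jz_j,\qquad g_j=\frac{a_jz_j}P.$$
We identify the root of unity $\xi=e(i/n)$ with $i(p,q)/n\in\Gamma$, so that $\xi^{d_j}=z_j(\xi)$. Let $k^*=-(p,q)/n\in\Gamma$, and let $r(k)$ be the distance from $k$ to $\{0,k^*\}$. When $m_4>0$, put $v_j=(-1)^j\cot\alpha_j$ and $V=\sum_jv_jg_j$.

**Lemma 4.3.**

1. *We have $|P|\asymp r$, $\ P(k)=2\pi\mathrm i\ell(k)+O(|k|^2)$, $\ P(k^*-k)=-\omega_1\overline{P(k)}$ and $g_j(k^*-k)=\overline{g_j(k)}$.*
2. *$\int g_j=m_j/n$.*
3. *$F:=\int\log|P|$ equals $\sigma+\sum_j\frac{m_j}n\log|a_j|$, where $0\log0=0$.*
4. *If $m_4>0$, then $V$ is bounded and $\sum_jv_j^2m_j/n-\int V^2=T/\pi$.*

*Proof.* In this proof we allow the $m_j$ to be real.

(1) The expansion at $0$ follows from $\sum a_j=0$. The symmetries follow from $\bar a_j=-a_j/(\omega_{j-1}\omega_j)$ and $z_j(k^*)=\omega_1/(\omega_{j-1}\omega_j)$.

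Write $P=A(k_1)+e(k_2)B(k_1)$, where $A=a_1+a_2e(k_1)$ and $B=a_4+a_3e(k_1)$. With $\varphi=2\pi k_1+\pi p/n$ we have
$$|A|^2=|a_1|^2+|a_2|^2+2|a_1a_2|\cos\varphi,\qquad|B|^2=|a_3|^2+|a_4|^2-2|a_3a_4|\cos\varphi.\tag{4.1}$$
Both equal $|D_1|^2\ne0$ at $k_1=0$. Hence $|A|>|B|$ on the arc $I=(-p/n,0)$, and $|A|<|B|$ outside its closure. So $0$ and $k^*$ are the only zeros of $P$, and $|P|\asymp r$ follows by compactness.

(2) Integrating over $k_2$ gives $\int(g_1+g_2)=p/n$ and $\int g_2=\frac1{2\pi\mathrm i}\int_IA'/A$. Since $A(0)/A(-p/n)=e(m_2/n)$, the difference $\int g_2-m_2/n$ is an integer. It is continuous in $(\alpha_1,\alpha_2)$. It vanishes when $\alpha_1=\alpha_2$, because then $A=a_1(1+e^{\mathrm i\varphi})$. This deals with $j=1,2$. The same argument with $B$ on the complementary arc deals with $j=3,4$; if $m_4=0$, simply use $\sum g_j=1$.

(3) By Jensen's formula $F=\int_0^1\log\max(|A|,|B|)$, which by (4.1) depends only on the $|a_j|$. Differentiating and using (2) gives $dF=\sum_j\frac{\alpha_j}\pi\,d\log|a_j|$. So the two sides of (3) have the same differential as functions of the $\alpha_j>0$. Both tend to $\log2$ as $\alpha_1,\alpha_3\to\pi/2$, so they agree. The case $m_4=0$ follows by continuity.

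(4) Since $a_j\cot\alpha_j=\mathrm i(\omega_{j-1}+\omega_j)$, we have $\sum v_ja_j=0$. So the numerator of $V$ vanishes at $0$, and by symmetry at $k^*$, and $V$ is bounded.

Replacing each $\alpha_j$ by $\alpha_j+(-1)^j\delta$ multiplies $a_j$ by $e^{-\mathrm i\delta}\cos\delta\,(1+v_j\tan\delta)$. So (2) gives
$$\int\frac{(1+v_j\tan\delta)g_j}{1+V\tan\delta}=\frac{\alpha_j+(-1)^j\delta}\pi.$$
Differentiate at $\delta=0$, multiply by $v_j$ and sum over $j$. ∎

Say that a smooth function on $\mathbb T^2\setminus\{0,k^*\}$ has *order $\beta$* if its $i$th derivatives are $O(r^{\beta-i})$ for each $i\ge0$. Thus $g_j$ has order $-1$ and $V$ has order $0$. From now on $\theta\in\mathbb T^2\setminus\Gamma$, and sums and products over $k$ run over $\theta+\Gamma$.

**Lemma 4.4.** *If $f$ has order $\beta\in[-1,1)$ and $C>0$ is fixed, then uniformly in $\theta$,*
$$\sum_{r(k)>C\epsilon}f(k)=n\int f+O(\epsilon^\beta).$$
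*If $\beta\ge0$, the restriction on $k$ may be dropped.*

*Proof.* Use a smooth dyadic partition of unity to write $f=f_0+\sum_Rf_R$. Here $f_0$ is supported where $r\ll\epsilon$, and $f_R$ where $r\asymp R$ and $r>C\epsilon$. The function $f_0$ contributes $O(\epsilon^\beta)$ to each side. The Fourier coefficient of $f_R$ at $x\ne0$ is $O(R^{\beta-1}|x|^{-3})$. By Poisson summation its error is
$$\ll nR^{\beta-1}\sum_{x\in L\setminus0}|x|^{-3}\ll\epsilon R^{\beta-1}.$$
Now sum over dyadic $R\gg\epsilon$. For the last claim, note that only $O(1)$ terms were omitted. ∎

### 4.2. The case $m_4=0$

Define
$$\Phi(\theta)=\prod_kP(k)\Big/\prod_j(a_jz_j(\theta))^{m_j}.$$
This function is $\Gamma$-periodic, since $\sum m_jd_j=qn$.

Let $G$ be the function of mean zero on $\mathbb C/\Omega$ whose Laplacian is $2\pi(\delta_0-1/(n\Delta))$. We use its classical expression (Kronecker's second limit formula [Si]): after rescaling $\Omega$ to $\mathbb Z+\mathbb Z\tau$,
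$$e^{G(z)}=\frac{e^{-\pi(\operatorname{Im}z)^2/\operatorname{Im}\tau}}{|\eta(\tau)|}\,\Bigl|\sum_{j\in\frac12+\mathbb Z}e\bigl(\tfrac12j^2\tau+j(z+\tfrac12)\bigr)\Bigr|.$$
Parseval's identity in $\operatorname{Re}z$, followed by a Gaussian integral in $\operatorname{Im}z$, shows that $e^{2G}$ has mean $1/\sqrt{2\Xi}$.

The next result holds whether or not $m_4=0$. Its absolute value should be compared with [KSW, Theorem 1].

**Proposition 4.5.** *There is a constant $\upsilon=\upsilon(m)$ of modulus $1$ such that, uniformly in $\theta$,*
$$\Phi(\theta)=\upsilon\,e^{n\sigma+2G(n\ell(\theta))}(1+o(1)).$$
*In particular $|\int\Phi|\sim e^{n\sigma}/\sqrt{2\Xi}$.*

*Proof.* Write $\mathcal Ef=\sum_kf(k)-n\int f$. Fix a smooth function $\chi$ with small support, equal to $1$ near $0$, and put $f=\chi\log|2\pi\ell|$. By Lemma 4.3(1), the function $\log|P(k)|-f(k)-f(k-k^*)$ has order $1$, hence also order $\frac12$. Since $k^*\in\Gamma$, Lemmas 4.3(3) and 4.4 give
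$$\log|\Phi|=n\sigma+2\mathcal Ef+o(1).$$
In the coordinate $\ell$, the Laplacian of $f$ is $2\pi(\delta_0-\phi)$, where $\phi$ is smooth with integral $1$. So $\mathcal Ef-G(n\ell(\theta))$, as a function of $\theta$, has mean zero and Laplacian $-2\pi\mathcal E\phi=O(1)$. It lives on a flat torus of bounded shape and diameter $O(\epsilon)$, so it is $O(\epsilon^2)$.

Now we consider the phase. Put $\mathbf f=\chi\nabla\arg\ell$. Then $\nabla\arg P(k)-\mathbf f(k)+\mathbf f(k-k^*)$ has order $0$. This time the two singular terms cancel under $\mathcal E$, so $\mathcal E\nabla\arg P=O(1)$. By Lemma 4.3(2),
$$n\int\nabla\arg P=2\pi(m_2+m_3,\ m_3+m_4),$$
which is the gradient of $\arg\prod_jz_j^{m_j}$. Thus $\nabla\arg\Phi=O(1)$ off $\Gamma$. By periodicity, $\arg\Phi$ is constant up to $O(\epsilon)$. ∎

*Proof of Theorem 4.1 when $m_4=0$.* The numerator of $\Phi$ is the product in Theorem 3.1 evaluated at $x_j=a_jz_j(\theta)$. Since $a_4=0$, integration over $\theta$ extracts the required coefficient. So $n|\mathcal C(m)|=|\int\Phi|$. ∎

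### 4.3. The case $m_4>0$

Here integration over $\theta$ retains all monomials with exponent in $m+\mathbb Z(-1,1,-1,1)$. To separate them, put
$$P_\psi=\sum_ja_je^{\mathrm i\psi v_j}z_j,\qquad\Phi(\theta,\psi)=\prod_kP_\psi(k)\Big/\prod_j\bigl(a_je^{\mathrm i\psi v_j}z_j(\theta)\bigr)^{m_j}.$$
Since $\sum(-1)^jv_j=T$, averaging over $\theta$ and over $|\psi|\le\pi/T$ extracts exactly the exponent $m$. When $m_4=0$ we use the same notation with $\psi=0$.

We need to keep the factors away from zero. At each of the $O(1)$ points $k\in\theta+\Gamma$ with $|P(k)|<\epsilon$, choose a sign and put $\tilde P_\psi(k)=P_\psi(k)\pm2\epsilon$. At all other points put $\tilde P_\psi=P_\psi$. Then $|\tilde P_0|\asymp\epsilon+r$. Define $\tilde\Phi$ using $\tilde P_\psi$ in place of $P_\psi$, so that $\Phi$ is the average of $\tilde\Phi$ over the choices of signs.

**Lemma 4.6.** *We have $\tilde\Phi(\theta,0)\ll e^{n\sigma}$. If $m_4>0$, the following also hold uniformly.*

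1. *For $|\psi|\le n^{-2/5}$,*
$$\tilde P_\psi=\tilde P_0\,(1+O(n^{-3/10})),\qquad\tilde\Phi(\theta,\psi)=\tilde\Phi(\theta,0)\,e^{-nT\psi^2/2\pi}(1+o(1)).$$
2. *For $n^{-2/5}\le|\psi|\le\pi/T$, we have $\tilde\Phi(\theta,\psi)\ll\exp(n\sigma-cn^{1/5})$ for some $c>0$. This remains true if a bounded number of factors $\tilde P_\psi(k)$ are omitted.*

*Proof.* Only the points of $\theta+\Gamma$ nearest to $0$ and to $k^*$ can have $|P|$ much smaller than $\epsilon$. So at $\psi=0$ we have $\tilde\Phi/\Phi\ll(\epsilon/\operatorname{dist}(\theta,\Gamma))^2$. Also $e^{G(n\ell(\theta))}\ll\operatorname{dist}(\theta,\Gamma)/\epsilon$, so Proposition 4.5 gives the first claim.

Write $\tilde P_\psi/\tilde P_0=1+f_1+f_2$, where
$$f_1=\frac{\mathrm i\psi VP}{\tilde P_0}\ll|\psi|,\qquad f_2=\sum_j(e^{\mathrm i\psi v_j}-1-\mathrm i\psi v_j)\frac{a_jz_j}{\tilde P_0}\ll\frac{\psi^2}{\epsilon+r}.$$
Put $f_3=f_1-\frac12f_1^2+f_2$ and $f_4=|f_1|^3+|f_2|^{3/2}$. Then $\sum_kf_4\ll n|\psi|^3$, and Lemmas 4.3 and 4.4 give
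$$\sum_kf_3=\mathrm i\psi\sum_jv_jm_j-\frac{nT\psi^2}{2\pi}+O\bigl(|\psi|+\sqrt n\,\psi^2+n|\psi|^3\bigr).$$
When $f_1$ and $f_2$ are small, $\log(1+f_1+f_2)=f_3+O(f_4)$. This proves (1).

When $f_1$ is small and $f_2$ is arbitrary, we still have $\log|1+f_1+f_2|\le\operatorname{Re}f_3+Cf_4$ for an absolute constant $C$. The right-hand side is bounded below, so omitting a factor increases the resulting bound by a factor $O(1/\epsilon)$ at most. This proves (2) for $|\psi|\le\psi_0$, where $\psi_0$ is a small constant.

For the remaining $\psi$, Jensen's formula gives
$$\int\log|P_\psi|=\int_0^1\log\max\bigl(|A(x)|,|B(x-T\psi/2\pi)|\bigr)\,dx.$$
By (4.1), the sets $\{|A|>y\}$ and $\{|B|>y\}$ are arcs with antipodal centres. Rotating one of them therefore cannot increase the measure of their union. For $y=|D_1|$ they are complementary, so a non-trivial rotation strictly decreases this measure, and the same holds for nearby $y$. Hence $\int\log|P_\psi|<F$.

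By monotone convergence and compactness in $(\alpha,\psi)$, there are $\delta,c>0$ with $\int\log(|P_\psi|+\delta)\le F-2c$ throughout this range. Riemann summation gives $\prod_k(|P_\psi(k)|+\delta)\le e^{n(F-c)}$ for large $n$, which completes (2). ∎

*Proof of Theorem 4.1 when $m_4>0$.* By Theorem 3.1, Lemma 4.6 and Proposition 4.5,
$$n|\mathcal C(m)|\sim\frac{e^{n\sigma}}{\sqrt{2\Xi}}\cdot\frac T{2\pi}\int_{\mathbb R}e^{-nT\psi^2/2\pi}\,d\psi=\frac{e^{n\sigma}}{\sqrt{2\Xi}}\sqrt{\frac T{2n}}.\qquad∎$$

## 5. The analogue of Armstrong's Conjecture

> **Theorem 5.1.** Let $m$ run through a regular sequence, and choose $(\lambda,\mu)\in\mathcal C(m)$ uniformly at random.
>
> 1. The average sizes satisfy
> $$\mathbb E|\lambda|=\mathbb E|\mu|=\frac{n^2}{8\pi^2}\Bigl(\log\frac{n\Delta}{4\pi^2\Xi}+2+2\gamma-\frac{\pi^2}3+o(1)\Bigr).$$
> 2. If $\tau\to\tau_0$, then $(|\lambda|-\mathbb E|\lambda|)/n^2$ converges in distribution to
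> $$\frac{\operatorname{Im}\tau_0}{4\pi^3}\sum_{\pm b}\frac{E_b-1}{|b|^2}.$$
> The sum is over pairs $\pm b$ of non-zero elements of $\mathbb Z+\mathbb Z\tau_0$, and the $E_b$ are independent exponential variables of mean $1$.
> 3. $(|\lambda|-|\mu|)/n^2\to0$ in probability.

The series in (2) converges in $L^2$. When $m=(s,t,u,0)$, the partition $\lambda$ is a uniformly random $(s,t,u)$-core.

By Proposition 3.3 we may work with a uniformly random word of type $m$. From now on we write $\Gamma$ additively. For $\xi\in\mathbb T^2\setminus0$, put $(Z,W)=(e(\xi_1),e(\xi_2))$ and define coefficients $c_j(\xi)\ll1/|\xi|$ by
$$\sum_jc_j(\xi)Y_j=\frac{(1-Z)(Y_1+Y_2)+(1-\bar W)(Y_1+WY_4)}{|1-Z|^2+|1-W|^2}.$$
Here $|\xi|$ is the distance from $\xi$ to $0$. For $\xi\in\Gamma\setminus0$ let $U(\xi)=\frac1n\sum_jc_j(\xi)Y_j(\xi)$. By (3.5), $U(\xi)=H(\xi)/n$. So (2.2) and Parseval's identity give
$$|\lambda|=\frac{n^2}2\sum_{\xi\in\Gamma\setminus0}U(\xi)U(-\xi)-\frac{n^2-1}{24}.\tag{5.1}$$
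We will show that the terms with $\xi$ close to $0$ come from Gaussian variables, and that the sum of the others is nearly deterministic.

### 5.1. Moments from determinants

We use the usual cumulant expansion for a determinantal process (see [So]), with complex weights. Fix $\theta$, a value $|\psi|\le n^{-2/5}$ and a choice of signs, and put $\tilde g_j=a_je^{\mathrm i\psi v_j}z_j/\tilde P_\psi$. Our estimates will be uniform in these choices.

Regard the $Y_j(\xi)$ as indeterminates. Given linear forms $X_\nu=\sum_jf_{\nu j}Y_j(\xi^\nu)$ for $1\le\nu\le N$, and a set $J$ of indices, write
$$g_J=\sum_j\tilde g_j\prod_{\nu\in J}f_{\nu j},\qquad\xi^J=\sum_{\nu\in J}\xi^\nu.$$
Define $\kappa(X_1,\dots,X_N)$ to be $0$ unless $\sum_\nu\xi^\nu=0$, and in that case to be
$$\sum_{(J_1,\dots,J_d)}(-1)^{d-1}\sum_k\prod_{i=1}^dg_{J_i}\bigl(k+\xi^{J_1}+\dots+\xi^{J_{i-1}}\bigr).\tag{5.2}$$
The first sum is over ordered set partitions of $\{1,\dots,N\}$ with $1\in J_1$. Let $\langle\,\cdot\,\rangle$ be the linear functional on polynomials having these cumulants. That is, $\langle X_1\cdots X_N\rangle$ is the sum, over all set partitions, of the product of $\kappa$ over the blocks.

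If $\operatorname{dist}(\theta,\Gamma)\ge\delta\epsilon$ for a fixed $\delta>0$, we may instead take $\tilde P_\psi=P_\psi$. Lemma 4.6 still holds, with constants depending on $\delta$. We call this the *unperturbed case*.

**Lemma 5.2.** *Let $X$ be a polynomial of bounded degree with coefficients of size at most $n^{O(1)}$.*

1. *$\mathbb EX\ll\sup|\langle X\rangle|+o(1)$.*
2. *If this supremum is bounded, and $\langle X\rangle\to0$ uniformly in the unperturbed case for each $\delta$, then $\mathbb EX\to0$.*

*Proof.* With $x_j=a_je^{\mathrm i\psi v_j}z_j(\theta)$, set
$$\Psi_X=\prod_jx_j^{-m_j}\sum_w\operatorname{sgn}w\;X(w)\prod_ix_{w(i)},$$
summing over all words. By Lemma 3.4, $\mathbb EX$ is the ratio of the averages of $\Psi_X$ and of $\Psi_1=\Phi$ over $(\theta,\psi)$.

For $X=X_1\cdots X_N$, the sum over $w$ is the coefficient of $t_1\cdots t_N$ in $\det K$, where
$$(K\phi)(i)=\sum_jx_j\prod_\nu\bigl(1+t_\nu f_{\nu j}\zeta_\nu^{\,i}\bigr)\,\phi(i+d_j)$$
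and $\zeta_\nu$ is the root of unity corresponding to $\xi^\nu$. In the Fourier basis, indexed by $k\in\theta+\Gamma$, the constant term of $K$ is diagonal with entries $P_\psi(k)$. A determinant is affine in each diagonal entry, so we may replace these entries by $\tilde P_\psi(k)$ and average over the signs.

The modified matrix is $(1+K')\operatorname{diag}(\tilde P_\psi)$. Here $K'$ is a sum over non-empty sets $J$, whose $J$-term sends basis vector $k$ to basis vector $k+\xi^J$ with coefficient $g_J(k)\prod_{\nu\in J}t_\nu$. Expanding $\det(1+K')=\exp\operatorname{tr}\log(1+K')$ shows that $\Psi_X$ is the average of $\tilde\Phi\langle X\rangle$ over the signs, for $|\psi|\le n^{-2/5}$.

For larger $|\psi|$, expand the determinant directly. The coefficient has $n^{O(1)}$ terms, each containing all but at most $N$ of the factors $\tilde P_\psi(k)$. It is negligible by Lemma 4.6(2).

Part (1) now follows from Lemma 4.6 and Theorem 4.1, which show that the average of $|\tilde\Phi|$ is $O(n|\mathcal C(m)|)$. For (2), the $\theta$ within $\delta\epsilon$ of $\Gamma$ have measure $O(\delta^2)$, and so contribute $O(\delta^2)$ to $\mathbb EX$. For the other $\theta$ we use the unperturbed identity $\Psi_X=\Phi\langle X\rangle$, and obtain $o(1)$. Finally let $\delta\to0$. ∎

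### 5.2. Second moments

For $\xi\in\mathbb T^2\setminus\{0,\pm k^*\}$ define
$$C_{jj'}(\xi)=\delta_{jj'}\int g_j-\int g_j(k)g_{j'}(k+\xi)\,dk,\qquad S(\xi)=\sum_{j,j'}c_j(\xi)c_{j'}(-\xi)C_{jj'}(\xi).$$
The function $S$ is even, and continuous jointly in $\xi$ and the $\alpha_j$. Since $g_j\ll1/r$, it has at most logarithmic singularities at $\pm k^*$. We set $S(\pm k^*)=0$.

**Proposition 5.3.** *The function $S$ is real, and near $0$ we have*
$$S(\xi)=\frac\Delta{4\pi^3|\ell(\xi)|^2}+O(1/|\xi|).\tag{5.3}$$
*Moreover,*
$$\frac1n\sum_{\xi\in\Gamma\setminus0}S(\xi)=\frac1{4\pi^2}\Bigl(\log\frac{n\Delta}{4\pi^2\Xi}+2+2\gamma\Bigr)+o(1).$$

*Proof.* We have $\sum_jg_j=1$ and $\sum_jz_j(\xi)g_j(k)=P(k+\xi)/P(k)$. Hence each column of $C(\xi)$ solves (3.4), and each row solves (3.4) for $-\xi$. By (3.5), $(1-\bar Z)\sum_jc_jY_j=Y_1+Y_2$ on the solutions of (3.4). Therefore
$$|1-Z|^2S(\xi)=\sum_{j,j'\le2}C_{jj'}(\xi)=\int f(k)\bigl(1-f(k+\xi)\bigr)\,dk,$$
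where $f=g_1+g_2=R/(R-e(k_2))$ and $R=-A/B$.

Put $Q=R(k_1+\xi_1)/(R(k_1)e(\xi_2))$, and recall that $|R|>1$ exactly on $I$. Expanding in geometric series, we find that the integral over $k_2$ is $1/(1-Q)$ on $I\setminus(I-\xi_1)$, is $-1/(1-Q)$ on $(I-\xi_1)\setminus I$, and vanishes elsewhere. The reflection $k_1\mapsto k_1^*-\xi_1-k_1$ exchanges these two sets. It replaces $Q$ by $1/\bar Q$, because $R(k_1^*-k_1)=e(k_2^*)\overline{R(k_1)}$. Hence
$$|1-Z|^2S(\xi)=\int_{I\setminus(I-\xi_1)}\frac{1-|Q|^2}{|1-Q|^2}\,dk_1.\tag{5.4}$$
In particular $S$ is real.

For small $\xi$ with $\xi_1>0$, the range of integration is $[-\xi_1,0)$, and there $\log Q=2\pi\mathrm i\ell(\xi)/D_1+O(\xi_1^2)$. So, up to factors $1+O(|\xi|)$,
$$1-|Q|^2=\frac{4\pi\xi_1\Delta}{|D_1|^2},\qquad|1-Q|^2=\frac{4\pi^2|\ell(\xi)|^2}{|D_1|^2}.$$
This gives (5.3), which extends to $\xi_1\le0$ by evenness and continuity.

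The integrand in (5.4) is a Poisson kernel in $\xi_2$. So with $p_0=\min(p,n-p)/n$ and $0<|\xi_1|\le\frac12$,
$$\int_0^1S(\xi)\,d\xi_2=\frac{\min(|\xi_1|,p_0)}{4\sin^2\pi\xi_1}.$$
Integrating by parts and using $|D_1|=2\sin\pi p_0$, we obtain, as $\delta\to0$,
$$\int_{|\xi_1|>\delta}S=\frac1{2\pi^2}\Bigl(1+\log\frac{|D_1|}{2\pi\delta}\Bigr)+o(1).$$
In the coordinate $\ell$, the strip $|\xi_1|\le\delta$ has half-width $\delta'=\delta\Delta/|D_1|$. Let $\mathcal D$ be its inscribed disc $|\ell|\le\delta'$. By (5.3), the integral of $S$ over the rest of the strip tends to
$$-\frac1{4\pi^3}\int_0^{2\pi}\log|\sin x|\,dx=\frac{\log2}{2\pi^2}.$$
Thus
$$\int_{\mathbb T^2\setminus\mathcal D}S=\frac1{2\pi^2}\Bigl(1+\log\frac\Delta{\pi\delta'}\Bigr)+o(1).\tag{5.5}$$
For fixed $\delta$, the Riemann sum $\frac1n\sum_{\Gamma\setminus\mathcal D}S$ differs from this integral by $o(1)$ as $n\to\infty$.

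Inside $\mathcal D$ we use Kronecker's first limit formula [Si]. For a lattice of covolume $1$ and shape $\tau$, it says that
$$\sum_{0<|b|\le x}|b|^{-2}=2\pi\bigl(\log x+\gamma-\log(2\sqrt\Xi)\bigr)+o(1)\qquad(x\to\infty),$$
uniformly for bounded $\tau$. Apply this to $\sqrt{n/\Delta}\,\ell(\Lambda)$. Together with (5.3) it gives
$$\frac1n\sum_{\xi\in\Gamma\cap\mathcal D\setminus0}S(\xi)=\frac1{2\pi^2}\Bigl(\gamma+\log\frac{\delta'\sqrt n}{2\sqrt{\Delta\Xi}}\Bigr)+O(\delta)+o(1).$$
Add (5.5), and let $n\to\infty$ and then $\delta\to0$. ∎

Write $\|\xi\|=|\xi|/\epsilon$ and $\|\xi\|_*=\operatorname{dist}(\xi,\{0,\pm k^*\})/\epsilon$, and put $\rho=\epsilon/(\epsilon+r)$. Then
$$\tilde g_j\ll\rho/\epsilon,\qquad\epsilon\ll\rho,\qquad\sum_k\rho\ll1/\epsilon,\qquad\sum_k\rho^2\ll\log n,\qquad\sum_k\rho^3\ll1.\tag{5.6}$$
In particular, for every $\xi\in\Gamma$,
$$\kappa(Y_j(\xi),Y_{j'}(-\xi))=\delta_{jj'}\sum_k\tilde g_j(k)-\sum_k\tilde g_j(k)\tilde g_{j'}(k+\xi)\ll n\log n.\tag{5.7}$$

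**Lemma 5.4.** *For $\xi\in\Gamma\setminus\{0,\pm k^*\}$,*
$$\kappa(U(\xi),U(-\xi))=S(\xi)/n+O\bigl(\|\xi\|^{-2}\|\xi\|_*^{-1/2}\bigr).$$
*In the unperturbed case, if $\|\xi\|$ is bounded, the error is $o(1)$.*

*Proof.* We compare $1/n$ times (5.7) with $C_{jj'}(\xi)$. Replacing $\psi$ by $0$ changes the former by $O(n^{-3/10}\log n)$, which is $o(\|\xi\|_*^{-1/2})$. So assume $\psi=0$. Lemma 4.4 handles the first sum in (5.7).

For a function $f$ on $\theta+\Gamma$, let $f^\square$ be the step function taking the value $f(k)$ on the cell centred at $k$. Then $\tilde g_j^\square\ll1/r$ and $\tilde g_j^\square-g_j\ll\epsilon^{1/2}r^{-3/2}$. The remaining error is
$$\int\bigl(\tilde g_j^\square(k)\tilde g_{j'}^\square(k+\xi)-g_j(k)g_{j'}(k+\xi)\bigr)\,dk\ll\sum_\pm\int\frac{\epsilon^{1/2}\,dk}{r(k)^{3/2}\,r(k\pm\xi)}\ll\|\xi\|_*^{-1/2}.$$
This proves the first claim.

For the second, take $M$ large and let $\mathcal R$ be the union of the cells centred within $M\epsilon$ of $0$. The region outside $\mathcal R\cup(\mathcal R+k^*)$ contributes $O(M^{-1/2})$ to the error. On $\mathcal R$ we may replace each $g_j$ by $a_j/(2\pi\mathrm i\ell)$, at a cost of $o(1)$. By partial fractions, the contribution of $\mathcal R$ is then a bounded multiple of
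$$\frac1{\ell(\xi)}\Bigl(\int_{\mathcal R}-\int_{\mathcal R+\xi}\Bigr)\Bigl(\frac1{\ell^\square}-\frac1\ell\Bigr).$$
The two regions differ in area $O(M\epsilon^2)$, on which the integrand is $O(1/(M^2\epsilon))$. So this expression is $O(1/M)$. The same argument, with $\bar\ell$ in place of $\ell$, applies at $k^*$. Now let $M\to\infty$. ∎

### 5.3. Higher moments

For the forms $X_\nu=U(\xi^\nu)$, (5.6) gives
$$g_J\ll\epsilon^{|J|-1}\rho\prod_{\nu\in J}\|\xi^\nu\|^{-1}.\tag{5.8}$$
The telescoping in the next proof is the loop cancellation of Dzyaloshinskii and Larkin [DL].

**Lemma 5.5.** *Suppose $N\ge3$ and the $\|\xi^\nu\|$ are bounded. Then $\kappa(U(\xi^1),\dots,U(\xi^N))$ is bounded, and it tends to $0$ in the unperturbed case.*

*Proof.* We may assume $\sum\xi^\nu=0$. By (5.8) and Hölder's inequality, a term of (5.2) with $d$ blocks is $\ll\epsilon^{N-d}\sum_k\rho^d$. By (5.6) this is $o(1)$ for $d<N$ and $O(1)$ for $d=N$.

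Now take $d=N$ in the unperturbed case. Restricting $k$ to lie within $M\epsilon$ of $0$ or $k^*$ costs $O(1/M)$. Near $0$, put $z=\ell(k)/\epsilon$ and $b_\nu=\ell(\xi^\nu)/\epsilon$. Up to $o(1)$, each $g_{\{\nu\}}(k)$ is a bounded constant times $1/z$. So we must estimate
$$\sum_z\sum_\pi\prod_{i=1}^N\bigl(z+b_{\pi(1)}+\dots+b_{\pi(i)}\bigr)^{-1},$$
where $\pi$ runs over permutations fixing $1$.

Fix the relative order of $1,\dots,N-1$, and let $q_1,\dots,q_{N-1}$ be the corresponding partial sums of the $b_\nu$. Put
$$\Pi_i(z)=\prod_{j\le i}(z+q_j)^{-1}\prod_{j>i}(z+q_j+b_N)^{-1}.$$
Inserting $N$ after the $i$th entry gives the term $(\Pi_i-\Pi_{i-1})/b_N$. Summing over $1\le i<N$ gives $(\Pi_{N-1}(z)-\Pi_{N-1}(z+b_N))/b_N$. Summing over $z$ then leaves $O(M)$ boundary terms, each $O(M^{-2})$. The same argument applies at $k^*$, and we let $M\to\infty$. ∎

**Lemma 5.6.** *For fixed $M\ge1$, let*
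$$X_M=\sum_{\xi\in\Gamma,\ \|\xi\|>M}\bigl(U(\xi)U(-\xi)-S(\xi)/n\bigr).$$
*Then $\mathbb EX_M^2\ll M^{-2/3}+o(1)$, with implied constant independent of $M$.*

*Proof.* By Lemma 5.2(1) it suffices to bound $\langle X_M^2\rangle$. First cumulants vanish, so
$$\langle X_M^2\rangle=\langle X_M\rangle^2+2\sum_\xi\kappa(U(\xi),U(-\xi))^2+\sum_{\xi,\xi'}\kappa(U(\xi),U(-\xi),U(\xi'),U(-\xi')),$$
where $\|\xi\|,\|\xi'\|>M$. By Lemma 5.4, (5.3) and (5.7), the first two terms are $O(M^{-1})+o(1)$.

For the last term, (5.8) and $\epsilon\ll\rho$ allow us to bound every term of (5.2) by one with singleton blocks. Such a term is at most a constant times $\|\xi\|^{-2}\|\xi'\|^{-2}$ times the product of $\rho$ over a closed walk with steps $\xi,-\xi,\xi',-\xi'$ in some order. The walk either returns to a vertex after two steps or is a parallelogram. In the second case apply $2xy\le x^2+y^2$ to two opposite corners. In both cases we are left with sums of the form $\sum_k\rho(k)^2\rho(k\pm\xi)\rho(k\pm\xi')$.

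Put $\phi(\xi)=\|\xi\|^{-2}$ for $\|\xi\|>M$, and $\phi(\xi)=0$ otherwise. By the inequalities of Hölder and Young for counting measure, the last term is
$$\ll\sum_k\rho(k)^2(\rho*\phi)(k)^2\le\|\rho\|_3^2\,\|\rho*\phi\|_6^2\le\|\rho\|_3^4\,\|\phi\|_{6/5}^2\ll M^{-2/3}.\qquad∎$$

*Proof of Theorem 5.1.* It suffices to treat subsequences along which the $\alpha_j$, $\tau$ and a basis of $\sqrt n\Lambda$ converge. Fix $M$ which is not the length of a vector in the limit of $\sqrt n\Lambda$.

By Lemmas 5.2, 5.4 and 5.5 and (5.3), the joint moments of the $U(\xi)$ with $0<\|\xi\|\le M$ converge to those of centred complex Gaussian variables. These are independent apart from the relation $U(-\xi)=\overline{U(\xi)}$, and their variances are
$$\lim\frac{n\Delta}{4\pi^3|n\ell(\xi)|^2}=\frac{\operatorname{Im}\tau_0}{4\pi^3|b|^2},$$
where $b\in\mathbb Z+\mathbb Z\tau_0$ corresponds to $n\ell(\xi)\in\Omega$. The squared modulus of such a variable is exponentially distributed.

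By (5.1),
$$\frac1{n^2}\Bigl(|\lambda|+\frac{n^2-1}{24}\Bigr)-\frac1{2n}\sum_{\xi\ne0}S(\xi)=\frac12\sum_{0<\|\xi\|\le M}\Bigl(|U(\xi)|^2-\frac{S(\xi)}n\Bigr)+\frac12X_M.$$
The first term on the right converges in distribution to a partial sum of the series in (2), and its mean tends to $0$. By Lemma 5.6 the second term is small in $L^2$ when $M$ is large. Letting $M\to\infty$, we see that the left-hand side converges in distribution to the full series, and its mean tends to $0$. Together with Proposition 5.3, this proves (1) for $\lambda$, and (2).

Finally, the numbers $|H(\xi)|$ depend only on $\lambda$ and are unchanged by conjugation, and the $|H'(\xi)|$ are the same functions of $\mu$. The symmetry $(\lambda,\mu)\mapsto(\mu',\lambda')$ shows that these two families have the same joint distribution. So $\mathbb E|\lambda|=\mathbb E|\mu|$, and Lemma 5.6 also holds with $H'/n$ in place of $U$. For bounded $\|\xi\|$, the difference $(H-H')/n=Y_1/n$ tends to $0$ in $L^2$, by (5.7) and Lemma 5.2(1). Subtracting the formulae (5.1) for $\lambda$ and $\mu$ now gives (3). ∎
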